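# Kernel density estimation on $\mathbb R^+$ with a data-driven smoothing profile: a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kernel estimators of a density on $\mathbb R^+$ differ mainly in how they distribute smoothing between the boundary and the tail. This profile is usually fixed in advance, and only a scale factor is left to the data. Devroye and Lugosi proved that no data-driven bandwidth function can compete in $L_1$ with the best unrestricted one. This paper locates the point at which that impossibility begins. Let the kernel be symmetric and unimodal with support $[-\rho,\rho]$, and let the bandwidth range over all positive $L$-Lipschitz functions. If $L\rho<1$, we construct a data-driven bandwidth function whose expected $L_1$ error is at most a constant times that of the best one. This holds for every density and every sample size, with no logarithmic factor and no remainder. The constant tends to one for smooth densities, including those with a pole at zero or a power-law tail. If $L\rho>1$, every estimator loses a factor of order at least $n^{1/6}$ on some density. If the bandwidth is attached to the observations instead of the point of estimation, a bounded factor is impossible for every $L>0$.

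## 1 Introduction

Let $X_1,\dots,X_n$ be independent observations from a density $f$ on $\mathbb R^+$. Such a density often has a jump or a pole at the origin and a long right tail. A single bandwidth cannot suit both regions, and the standard remedies all let the width of the kernel change along the half-line.

The Gamma kernel of Chen (2000) has width about $\eta\sqrt x$ at $x$; see Ouimet (2026) for its minimax properties. The logarithmic transformation, and Mellin convolution in general, give width $\eta x$. Geenens (2017) observed that the latter is too small near zero and too large in the tail. His Mellin–Meijer estimator therefore uses a 'smoothing transfer' to the width $\eta x/\sqrt{\eta^2+x}$. In each case the analyst prescribes the *profile* of the smoothing, and the data choose the number $\eta$.

The best profile depends on $f$, so one would like the data to choose all of it. For a kernel $K$, write $K_t(u)=K(u/t)/t$. A positive function $h$ gives the two estimators

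$$\hat f_h(x)=\frac1n\sum_{k=1}^nK_{h(x)}(x-X_k),\tag{1.1}$$

$$\hat f^\circ_h(x)=\frac1n\sum_{k=1}^nK_{h(X_k)}(x-X_k),\tag{1.2}$$

compared by Terrell and Scott (1992). Chen's estimator attaches the width to the point of estimation, as in (1.1). Geenens's attaches it to the observation, as in (1.2). We measure errors in the $L_1$ norm $\|\cdot\|$, which is defined for all densities and is the same on the additive and multiplicative scales.

For constant $h$, Devroye and Lugosi (1996, 1997) found a selector whose risk is asymptotically at most three times that of the best bandwidth, for every density. They then proved that no such result holds, with any constant, when $h$ in (1.1) is an arbitrary function (Devroye and Lugosi, 2000).

Two kinds of results lie between these extremes. Combinatorial methods handle families of bandwidth functions of bounded complexity, with a remainder that grows with the complexity (Devroye and Lugosi, 2001; Berlinet, Biau and Rouvière, 2005). Local selection rules allow free profiles, but they pay a logarithmic factor and compete with an upper bound on the risk (Lepski, Mammen and Spokoiny, 1997; Goldenshluger and Lepski, 2014). In Gaussian white noise, Lepski (2015) selects globally among varying bandwidths and avoids the logarithm on a restricted class, again relative to an upper bound. We know of no result that competes, for all densities, with the *actual* risk over a nonparametric class of profiles.

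We prove such a result and find where it stops. Let $\mathcal H_L$ be the set of all positive $L$-Lipschitz functions on $\mathbb R$, with no bound on their size from above or below. Put

$$R_n(L,f)=\inf_{h\in\mathcal H_L}\mathbb E\|\hat f_h-f\|.$$

If $K$ is supported on $[-\rho,\rho]$ and $L\rho<1$, we construct a data-driven $H\in\mathcal H_L$ such that

$$\mathbb E\|\hat f_H-f\|\le C(K,L)\,R_n(L,f)\qquad\text{for all } f\text{ and all } n.\tag{1.3}$$

If $L\rho>1$, no estimator of any form satisfies (1.3), even asymptotically for each fixed $f$. For (1.2), the analogue of (1.3) fails as soon as $L>0$.

The main step is to show that, below the threshold, even an oracle who knows $f$ cannot cancel the bias by adjusting $h$. The $L_1$ norm of the bias controls the distance of $f$ from piecewise affine functions. This is a strong converse inequality in the sense of Ditzian and Ivanov (1993). Such inequalities are known for particular operators, such as Bernstein's (Totik, 1994), while ours is uniform over an infinite-dimensional class of operators. We prove it through the random walk generated by the kernel, a device used by Baxter (1972) and Veech (1973) for converses of the mean value theorem. The second step is a pilot estimator that adapts to the best partition of the line without a logarithmic penalty.

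Section 2 introduces the kernels and states the converse inequality. Section 3 defines the selector, and Section 4 gives its properties. Section 5 contains the impossibility results, and Section 6 concludes. Proofs are in the Appendix.

## 2 Preliminaries

### 2.1 Motivation

A density on $\mathbb R^+$ is extended by zero to $\mathbb R$. Except in Theorem 4.4, the positive results hold for every density on $\mathbb R$. We write $P(I)=\int_If$, and $N(I)$ for the number of observations in $I$.

**Assumption 2.1.** The kernel $K$ is a bounded even probability density, nonincreasing on $[0,\infty)$, with finite moments of all orders. It is continuous on $(-\rho,\rho)$, where $\rho=\sup\{u:K(u)>0\}\in(0,\infty]$.

This is assumed throughout. It covers the uniform, triangular, Epanechnikov, biweight and Gaussian kernels.

The difficulty with (1.1) is that the equation $K_t*f(x)=f(x)$ may have a solution $t>0$ (Sain and Scott, 2002). An oracle using this bandwidth has no bias at $x$ and a variance of order $1/n$. In effect, it has written the value $f(x)$ into $h(x)$. The condition $L\rho<1$ says that both ends $x\pm\rho h(x)$ of the window advance at a positive speed with $x$. We shall see that this limits the total gain from such cancellations to a constant factor.

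Profiles that vanish somewhere, such as $h(x)=Lx_+$, are limits of positive ones. If $h\ge0$ is $L$-Lipschitz, then

$$R_n(L,f)\le\int_{\{h>0\}}\mathbb E|\hat f_h-f|+2P(h=0).\tag{2.1}$$

To see this, use the profile $\max(h,\varepsilon)$, bound its risk on $\{h<\varepsilon\}$ by $K_\varepsilon*f+f$, and let $\varepsilon\to0$.

### 2.2 Centred unimodal kernels

The argument applies to kernels that are asymmetric and change shape with $x$. Let $0\le\ell<1$ and $A\ge1$. A measurable function $q(x,y)$ is an *$(\ell,A)$-kernel* if there is a positive $\ell$-Lipschitz function $w$ such that, for every $x$:

1. $q(x,\cdot)$ is a probability density with mean $x$;
2. it is nondecreasing to the left of $x$ and nonincreasing to the right;
3. it vanishes outside $[x-w(x),x+w(x)]$ and is bounded by $A/w(x)$.

The associated estimator and smoothing operator are

$$\hat f_q(x)=\frac1n\sum_{k=1}^nq(x,X_k),\qquad Tg(x)=\int q(x,y)g(y)\,dy.$$

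Estimator (1.1) corresponds to $w=\rho h$, $\ell=L\rho$ and $A=\max(1,\rho K(0))$. No continuity of $q$ in $x$ is required. For instance, any measurable bandwidth between $h/10$ and $h$ is allowed, with $10A$ in place of $A$.

### 2.3 A converse inequality for the bias

For a bounded interval $I$, let $e_r(g,I)$ be the $L_1(I)$ distance from $g$ to the polynomials of degree at most $r$. Given an $(\ell,A)$-kernel, set

$$\tau(x)=\int_0^x\frac{dy}{w(y)},\qquad\delta=\frac1{16A},\qquad I_j=\{x:j\delta\le\tau(x)<(j+1)\delta\},\quad j\in\mathbb Z.$$

Since $w$ grows at most linearly, $\tau$ maps $\mathbb R$ onto $\mathbb R$. The cells $I_j$ are bounded, and their lengths are comparable to the local width of the kernel.

**Proposition 2.1.** *For every $(\ell,A)$-kernel and every integrable function $g$,*

$$\sum_{j\in\mathbb Z}e_1(g,I_j)\le C(\ell,A)\,\|Tg-g\|.$$

*Proof.* See Appendix. ∎

The proof explains the threshold. The effect of a local bias on the shape of $g$ decays at least like $e^{-s}$ at $\tau$-distance $s$. Over that distance the cells can grow by a factor $e^{\ell s}$. The product is summable when $\ell<1$.

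## 3 Kernel estimation with a data-driven profile

### 3.1 Basic idea

As in the double kernel method of Devroye (1989), we choose the kernel estimate closest to a pilot $\tilde f$. Let $L\rho<1$, and choose $H\in\mathcal H_L$ with

$$\|\hat f_H-\tilde f\|\le\inf_{h\in\mathcal H_L}\|\hat f_h-\tilde f\|+1/n.\tag{3.1}$$

By dominated convergence, $h\mapsto\hat f_h\in L_1$ is continuous for locally uniform convergence on $\mathcal H_L$. The infimum can therefore be taken over a fixed countable dense subset, which gives a measurable $H$. The triangle inequality yields

$$\|\hat f_H-f\|\le\inf_{h\in\mathcal H_L}\|\hat f_h-f\|+2\|\tilde f-f\|+1/n.\tag{3.2}$$

Everything now depends on finding a pilot that is never worse, up to a constant, than any $\hat f_h$.

### 3.2 The pilot

A *partition* will mean a finite partition of $\mathbb R$ into intervals $[s,t)$, the two outer ones being unbounded. Define

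$$\operatorname{pen}(\mathcal P)=\frac1n\sum_{I\in\mathcal P}\sqrt{N(I)+1}.$$

A bound on $|N(I)-nP(I)|$ valid for each interval separately needs a factor that grows with $n$. After summation over a partition, that factor is unnecessary.

**Proposition 3.1.** *Let $\kappa=23000$. For every $f$ and $n$, the variable*

$$\Delta=\sup_{\mathcal P}\Big[\sum_{I\in\mathcal P}\Big|\frac{N(I)}n-P(I)\Big|-\kappa\operatorname{pen}(\mathcal P)\Big]_+$$

*satisfies $\mathbb E\Delta\le5/\sqrt n$.*

*Proof.* See Appendix. ∎

A *candidate* is a pair $(g,\mathcal P)$ in which $g$ is integrable and is a polynomial of degree at most two on each interval of $\mathcal P$. Endpoints and coefficients are taken rational. Put

$$\operatorname{crit}(g,\mathcal P)=\sup_{\mathcal Q}\Big[\sum_{J\in\mathcal Q}\Big|\int_Jg-\frac{N(J)}n\Big|-\kappa\operatorname{pen}(\mathcal Q)\Big]_++6\kappa\operatorname{pen}(\mathcal P).$$

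The pilot $\tilde f$ is a candidate that minimises this criterion to within $1/n$. It depends on neither $K$ nor $L$. The criterion combines the minimum distance idea of Yatracos (1985) with a penalisation in the style of Goldenshluger and Lepski (2011).

## 4 Theoretical properties

A *cover* is a countable family of disjoint bounded intervals $[s,t)$ of total probability one. With $\phi_n(p)=\min(p,\sqrt{p/n})$, define

$$\Phi_{n,r}(f)=\inf_{\text{covers }\mathcal I}\ \sum_{I\in\mathcal I}\big[e_r(f,I)+\phi_n(P(I))\big].$$

Since $\phi_n$ is subadditive, $n^{-1/2}\le\Phi_{n,2}(f)\le\Phi_{n,1}(f)$.

**Theorem 4.1.** *There is an absolute constant $C$ such that $\mathbb E\|\tilde f-f\|\le C\,\Phi_{n,2}(f)$ for every density $f$ and every $n$.*

*Proof.* See Appendix. ∎

The usual stochastic term for $m$ polynomial pieces is $\sqrt{m/n}$ (Chan et al., 2014). The term $\sum_I\phi_n(P(I))$ is never larger. It is much smaller when many pieces carry little mass, as happens near a pole or in a long tail. Hao et al. (2020) use a penalty of this local form with a logarithmic factor, and Sart (2021) obtains near-minimax piecewise polynomial estimators over Besov classes.

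The same functional, with $r=1$, describes what kernel estimators can achieve.

**Theorem 4.2.** *The following hold for every density $f$ and every $n$.*

*(i) Every $(\ell,A)$-kernel satisfies $\mathbb E\|\hat f_q-f\|\ge c(\ell,A)\,\Phi_{n,1}(f)$, where $c(\ell,A)>0$.*

*(ii) If $0<L\rho<1$, then $R_n(L,f)\le C(K,L)\,\Phi_{n,1}(f)$.*

*Proof.* See Appendix. ∎

Thus $R_n(L,f)\asymp\Phi_{n,1}(f)$ throughout the range $0<L\rho<1$, uniformly in $f$ and $n$. The main result follows.

**Theorem 4.3.** *If $\rho<\infty$ and $L\rho<1$, the profile $H$ defined by (3.1) satisfies*

$$\mathbb E\|\hat f_H-f\|\le C(K,L)\inf_{h\in\mathcal H_L}\mathbb E\|\hat f_h-f\|$$

*for every density $f$ and every $n\ge1$. The same rule applied to any countable family of $(\ell,A)$-kernels has risk at most $C(\ell,A)$ times the infimum of the risks in that family.*

*Proof.* Take expectations in (3.2). By Theorem 4.1, the last two terms contribute at most $C\Phi_{n,1}(f)$. By Theorem 4.2(i), this is at most a constant times the risk of any member of the family. ∎

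For smooth densities the constant disappears.

**Assumption 4.1.** The density $f$ is supported on $\mathbb R^+$, is twice continuously differentiable on $(0,\infty)$, and satisfies

$$\int_0^\infty(1+|\log x|)\big(f(x)+x^2|f''(x)|\big)\,dx<\infty.$$

No power moment of $X$, positive or negative, is required. The assumption holds for the log-Normal, Gamma, Weibull, Burr and Fisher–Snedecor densities, for all values of their parameters.

**Theorem 4.4.** *Let $0<L\rho<1$. Under Assumption 4.1, $\mathbb E\|\tilde f-f\|=o(n^{-2/5})$ and*

$$\mathbb E\|\hat f_H-f\|\le(1+o(1))\,R_n(L,f).$$

*Moreover,*

$$\limsup_{n\to\infty}n^{2/5}\,\mathbb E\|\hat f_H-f\|\le c_K\int_0^\infty f^{2/5}|f''|^{1/5}<\infty,\tag{4.1}$$

*where $c_K=\min_{t>0}\mathbb E\big|\tfrac12t^2\int u^2K(u)\,du+(t^{-1}\int K^2)^{1/2}\xi\big|$ and $\xi$ is standard normal.*

*Proof.* See Appendix. ∎

The bound in (4.1) is the value obtained by optimising the usual asymptotic risk separately at each point. By comparison, a constant bandwidth cannot reach the rate $n^{-2/5}$ when $\int\sqrt f=\infty$ (Devroye and Györfi, 1985, Chapter 5).

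*Remark 4.1.* The $L_1$ distance is invariant under $x\mapsto\log x$. Theorem 4.3 therefore also holds for the multiplicative estimators

$$\frac1{nx}\sum_{k=1}^nK_{\chi(x)}\big(\log(x/X_k)\big),\qquad|x\chi'(x)|\le L.$$

The profile $\chi(x)=\eta/\sqrt{\eta^2+x}$ of Geenens (2017) satisfies $|x\chi'(x)|\le3^{-3/2}$ for all $\eta$. Also, (3.2) holds for any countable family of estimators. Under Assumption 4.1, the pilot thus selects among the Mellin–Meijer estimators themselves at an additional cost $o(n^{-2/5})$.

*Remark 4.2.* Restricting $\hat f_H$ to $\mathbb R^+$ and normalising it gives a *bona fide* density, and at most doubles the error.

## 5 Limits to smoothing parameter selection

In this section $\check f_n$ is an arbitrary estimator, and suprema are over bounded, compactly supported densities on $\mathbb R^+$.

**Theorem 5.1.** *Let $L>0$ and $L\rho>1$, where $\rho=\infty$ is allowed.*

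*(i) If $\rho<\infty$, then*

$$\liminf_{n\to\infty}\ n^{-1/6}\inf_{\check f_n}\sup_f\frac{\mathbb E\|\check f_n-f\|}{R_n(L,f)}>0.$$

*(ii) For every sequence $(\check f_n)$ there is a fixed bounded, compactly supported density $f$ on $\mathbb R^+$ such that, for every $\gamma<1/6$,*

$$\limsup_{n\to\infty}\ n^{-\gamma}\,\frac{\mathbb E\|\check f_n-f\|}{R_n(L,f)}=\infty.$$

*Proof.* See Appendix. ∎

Like that of Devroye and Lugosi (2000), the proof exhibits a rich family of densities that an oracle can estimate essentially without bias. The new point is that any slope above $1/\rho$ suffices. For the Gaussian kernel, any positive slope suffices.

Estimator (1.2) behaves differently, because its leading bias involves the derivatives of $h$. Abramson (1982) used this to reduce the bias. An oracle can use it with arbitrarily flat profiles.

**Theorem 5.2.** *If $\rho<\infty$, then for every $L>0$,*

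$$\lim_{n\to\infty}\ \inf_{\check f_n}\sup_f\frac{\mathbb E\|\check f_n-f\|}{\inf_{h\in\mathcal H_L}\mathbb E\|\hat f_h^\circ-f\|}=\infty.$$

*Proof.* See Appendix. ∎

## 6 Concluding remarks and perspectives

The allocation of smoothing between boundary and tail need not be prescribed. When the width is attached to the point of estimation and $L\rho<1$, the whole profile can be learned at constant cost for every density, and at asymptotically no cost for smooth ones. Section 5 shows that neither condition can be dropped. It does not say that estimators outside this range are poor, only that their best tuning contains information that the sample does not.

We have not settled the boundary case $L\rho=1$, and the proof of Proposition 2.1 is specific to one dimension. The constants, notably $\kappa$, have not been optimised, and we make no claim about computational cost. A practical version would need a calibrated penalty and an algorithm for (3.1).

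## Appendix: Proofs

The letters $c,C$ denote positive constants that may change from line to line.

### Preliminary facts on $(\ell,A)$-kernels

Here and in the proofs of Proposition 2.1 and Theorem 4.2(i), constants depend only on $\ell$ and $A$.

Put $a=1/(4A)=4\delta$. Let $Y$ have density $q(x,\cdot)$, and let $Z=(Y-x)/w(x)$. Its density $p$ is at most $A$, so $\mathbb P(|Z|>a)\ge1/2$ and $\mathbb E|Z|\ge a$. Since $\mathbb EZ=0$ and $p$ is nonincreasing on $(0,1]$,

$$a/2\le\mathbb EZ_+\le Aa^2/2+p(a)/2.$$

Hence $p(a)\ge a/2$, and likewise $p(-a)\ge a/2$. Thus $q(x,y)\ge a/(2w(x))$ for $0<|y-x|\le aw(x)$.

As a function of $\tau$, $\log w$ is $\ell$-Lipschitz. Therefore $|I_j|\asymp w(x)$ for $x\in I_j$, and

$$|I_i|\le e^{\ell\delta|i-j|}|I_j|.\tag{A.1}$$

Points $x,y$ in the same or adjacent cells satisfy $|y-x|\le2\delta e^{2\delta}w(x)\le aw(x)$. Also, $|y-x|\le w(x)$ implies $|\tau(y)-\tau(x)|\le1/(1-\ell)$. Let $m=\lceil1/((1-\ell)\delta)\rceil$. For $x\in I_j$ and $y\in I_i$ with $y\ne x$, we obtain

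$$q(x,y)\le\frac C{|I_j|},\qquad q(x,y)\ge\frac c{|I_j|}\ \text{ if }|i-j|\le1,\qquad q(x,y)=0\ \text{ if }|i-j|>m.\tag{A.2}$$

In particular,

$$\|Tg\|\le\sum_j|I_j|\sup_{I_j}|Tg|\le C\|g\|.\tag{A.3}$$

Let $(Y_t)$ be the Markov chain with transition density $q$. It is a martingale. For $y<Y_0$, let $\sigma_y$ be the first time at which $Y_t\le y$. Since $x-w(x)$ is increasing, the chain stopped at $\sigma_y$ is bounded below by $y-w(y)$, so it converges. On the other hand, each step exceeds $aw(Y_t)$ in size with conditional probability at least $1/2$. This happens infinitely often, so the unstopped chain has no finite limit. Hence $\sigma_y<\infty$ almost surely. By symmetry, almost surely,

$$\liminf_tY_t=-\infty,\qquad\limsup_tY_t=+\infty.\tag{A.4}$$

**Lemma A.1.** *Let $u$ be bounded and measurable on $\mathbb R$, with $Tu=u$ on $(b,\infty)$. For $y\ge b$, the oscillation of $u$ on $(y,\infty)$ is at most $2\sup|u|\,e^{-(\tau(y)-\tau(b))}$. The symmetric statement holds on left half-lines.*

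*Proof.* Let $\Lambda(y)$ be the smallest closed interval containing the averages of $u$ over $[y-s,y]$, $0<s\le w(y)$. Let $\omega(y)$ be its length.

For $x>y\ge b$, optional stopping gives $u(x)=\mathbb E_xu(Y_{\sigma_y})$. The density of $Y_{\sigma_y}$ at $z\le y$ is

$$\sum_{t\ge0}\mathbb E_x\big[1_{\{\sigma_y>t\}}\,q(Y_t,z)\big].$$

It is nondecreasing in $z$ and vanishes for $z<y-w(y)$. It is therefore a mixture of the uniform densities on $[y-s,y]$, $0<s\le w(y)$. Consequently

$$u(x)\in\Lambda(y)\qquad\text{for all }x>y.\tag{A.5}$$

Let $y'>y$. Since $y'-w(y')\ge y-w(y)$, each interval used to define $\Lambda(y')$ either lies in $[y,y']$ or is the union of $[y,y']$ and an interval used to define $\Lambda(y)$. By (A.5), $\Lambda(y')\subset\Lambda(y)$, so $\omega$ is nonincreasing.

Now let $y'>b$ be a Lebesgue point of $u$, and take $y=y'-\varepsilon$ with $\varepsilon$ small. Let $S$ be the smallest closed interval containing the averages over $[y'-s,y']$, $0<s\le\varepsilon$. Then $S\subset\Lambda(y)$, and $|S|\to0$ as $\varepsilon\to0$.

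For any $s\le w(y')$, the average over $[y'-s,y']$ lies in $\beta S+(1-\beta)\Lambda(y)$, where $\beta=\min(1,\varepsilon/s)\ge\varepsilon/w(y')$. These sets decrease as $\beta$ increases. Hence

$$\omega(y')\le\Big(1-\frac\varepsilon{w(y')}\Big)\omega(y'-\varepsilon)+o(\varepsilon),$$

and $\omega'\le-\omega/w$ almost everywhere. If $\omega(y)>0$, monotonicity gives

$$\log\omega(y)-\log\omega(b)\le\int_b^y\omega'/\omega\le-(\tau(y)-\tau(b)).$$

Together with (A.5) and $\omega(b)\le2\sup|u|$, this proves the lemma. ∎

### Proof of Proposition 2.1

*Step 1: a source in one cell.* Let $|\psi|\le1$ vanish outside $I_j$. We construct $u$, equal to a bounded function plus a multiple of $|x|$, such that

$$u-Tu=\psi,\qquad\sum_ie_1(u,I_i)\le C|I_j|.\tag{A.6}$$

Let $B=\bigcup_{|i-j|\le m}I_i$. By (A.2) and (A.4), the chain visits $B$ infinitely often from any starting point. Let $Q$ be the transition kernel of its successive visits to $B$, so that $Q(x,dy)\ge q(x,y)\,dy$ on $B$.

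Moving by at most one cell at a time and using (A.2), we see that $Q^m(x,\cdot)$ dominates $c$ times the uniform law on $I_j$, for every $x\in B$. By Doeblin's theorem, $Q$ has an invariant law $\pi$ with the same lower bound. Moreover, if $\chi$ is bounded and $\pi(\chi)=0$, then

$$\sup|Q^t\chi|\le2(1-c)^{\lfloor t/m\rfloor}\sup|\chi|.$$

For such $\chi$, put $v=\sum_{t\ge0}Q^t\chi$ on $B$. Outside $B$, define $v(x)$ as the expected value of $v$ at the first visit to $B$ from $x$. The Markov property gives $Tv=Qv$ on $B$ and $Tv=v$ elsewhere. Thus

$$v-Tv=\chi1_B,\qquad\sup|v|\le C\sup|\chi|.$$

Let $z$ be the left endpoint of $I_j$, and set $V(x)=|x-z|/|I_j|$ and $\gamma=TV-V$. Because $q(x,\cdot)$ has mean $x$, we have $0\le\gamma\le C$, and $\gamma=0$ outside $B$. For $x\in I_j$, (A.2) gives

$$\gamma(x)=\frac2{|I_j|}\int(z-y)_+\,q(x,y)\,dy\ge c.$$

Hence $\pi(\gamma)\ge c$, and $\alpha=\pi(\psi)/\pi(\gamma)$ satisfies $|\alpha|\le C$. Take $\chi=\psi-\alpha\gamma$ and $u=v-\alpha V$. Then $u-Tu=\psi$.

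The function $V$ is affine on every cell. Applying Lemma A.1 to $v$ on both sides of $B$, and then (A.1), we get

$$e_1(u,I_i)\le C|I_i|e^{-\delta|i-j|}\le C|I_j|e^{-(1-\ell)\delta|i-j|}.$$

Since $\ell<1$, summation over $i$ proves (A.6).

*Step 2: superposition.* Suppose first that $g$ is bounded with compact support. The same is then true of $Tg$ and of $\psi=T(g-Tg)$. Split $\psi$ into its finitely many nonzero restrictions to cells, and add the rescaled solutions from Step 1. This gives $u$ with $u-Tu=\psi$ and, by (A.3),

$$\sum_ie_1(u,I_i)\le C\sum_j|I_j|\sup_{I_j}|\psi|\le C\|g-Tg\|.$$

The function $F=Tg-u$ satisfies $TF=F$, and it equals a bounded function plus $\beta|x|$ for some $\beta$. If $\beta\ne0$, then $F(Y_t)/\beta$ is a martingale bounded below. It would converge, contradicting (A.4). So $F$ is bounded, and Lemma A.1 with $b\to-\infty$ shows that it is constant. Therefore

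$$\sum_ie_1(g,I_i)\le\|g-Tg\|+\sum_ie_1(u,I_i)\le C\|g-Tg\|.$$

Both ends of this inequality are continuous in $g\in L_1$, so it extends to all integrable $g$. ∎

### Proof of Proposition 3.1

The case $n=1$ is trivial. By the probability integral transform, we may assume that the sample is uniform on $[0,1)$ and that the partitions are partitions of $[0,1)$. Put $\nu(I)=N(I)-n|I|$ and $\mu_j=n2^{-j}$, and let $2^{J-1}<n\le2^J$.

*A union bound over trees.* Fix $s$ dyadic intervals $D$ of generation $j\le J$, and signs $\epsilon_D$. The inequality $e^x\le1+x+x^2$ for $|x|\le\sqrt2$ gives

$$\mathbb E\exp\Big(\mu_j^{-1/2}\sum_D\epsilon_D\nu(D)\Big)\le e^s.$$

Summing over the signs, $\mathbb E\exp\big(\mu_j^{-1/2}\sum_D|\nu(D)|\big)\le(2e)^s$.

Let $\mathcal T$ be a rooted subtree of the dyadic tree whose deepest generation is $j-1<J$. Let $S(\mathcal T)$ be the sum of $|\nu(D)|$ over the children $D$ of its deepest nodes. There are at most $2|\mathcal T|$ such children, and at most $4^r$ rooted subtrees with $r$ nodes. Therefore

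$$Z=\max_{\mathcal T}\big[\mu_j^{-1/2}S(\mathcal T)-6|\mathcal T|\big]_+\quad\text{satisfies}\quad\mathbb EZ\le\sum_{r\ge1}4^r(2e)^{2r}e^{-6r}<1.$$

*The tree of a partition.* Given $\mathcal P$, call a dyadic interval *marked* if it contains an endpoint of $\mathcal P$, including $0$. Let $k_i$ be the number of marked intervals of generation $i$. Let $\mathcal T_j$ be the tree of marked intervals of generations below $j$.

The interval $[0,1)$ is the disjoint union of the unmarked children of marked intervals, up to generation $J$, and the marked intervals of generation $J$. Each of the former lies in a single member of $\mathcal P$. On each of the latter, say $D$, the total variation of $\nu$ is $N(D)+n|D|\le|\nu(D)|+2$. Hence

$$\sum_{I\in\mathcal P}|\nu(I)|\le2|\mathcal P|+\sum_{j=1}^JS(\mathcal T_j)\le2|\mathcal P|+\sum_{j=1}^J\sqrt{\mu_j}\Big(Z+6\sum_{i<j}k_i\Big).$$

Since $\sum_{j>i}\sqrt{\mu_j}\le\frac52\sqrt{\mu_i}$, the right side is at most

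$$2|\mathcal P|+\tfrac52Z\sqrt n+15\sum_{i<J}k_i\sqrt{\mu_i}.$$

Each $I\in\mathcal P$ meets at most two marked intervals of generation $i$. Comparing total lengths gives $k_i\le\sum_I\min(2,2^i|I|)$. Summing two geometric series gives

$$\sum_{i\ge0}2^{-i/2}\min(2,2^i|I|)\le10\sqrt{|I|}.$$

It follows that

$$\sum_I|\nu(I)|\le2|\mathcal P|+\tfrac52Z\sqrt n+150\sum_I\sqrt{n|I|}.$$

Finally, $150\sqrt{n|I|}\le150\sqrt{N(I)}+\frac12|\nu(I)|+\frac12150^2$. Rearranging,

$$\sum_I|\nu(I)|\le\kappa\sum_I\sqrt{N(I)+1}+5Z\sqrt n.$$

Thus $\Delta\le5Z/\sqrt n$. ∎

### Proof of Theorem 4.1

Let $(g,\mathcal P)$ and $(g',\mathcal P')$ be candidates. Each interval of their common refinement shares its left endpoint with an interval of $\mathcal P$ or $\mathcal P'$ that contains it. This assignment is injective, so the refinement has penalty at most $\operatorname{pen}(\mathcal P)+\operatorname{pen}(\mathcal P')$.

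Cut each of its intervals into at most three pieces on which $g-g'$ has constant sign. The resulting partition $\mathcal Q$ has at most three times that penalty. Using $\mathcal Q$ in both criteria,

$$\|g-g'\|=\sum_{J\in\mathcal Q}\Big|\int_J(g-g')\Big|\le\operatorname{crit}(g,\mathcal P)+\operatorname{crit}(g',\mathcal P').$$

Also, $\operatorname{crit}(g,\mathcal P)\le\|g-f\|+\Delta+6\kappa\operatorname{pen}(\mathcal P)$. Take $g'=\tilde f$, and apply Proposition 3.1 and Jensen's inequality:

$$\mathbb E\|\tilde f-f\|\le3\|g-f\|+\frac{12\kappa}n\sum_{I\in\mathcal P}\sqrt{nP(I)+1}+\frac{11}{\sqrt n}.\tag{A.7}$$

By continuity, this also holds for real endpoints and coefficients.

Given a cover $\mathcal I$, put $S=\sum_{I\in\mathcal I}\phi_n(P(I))\ge n^{-1/2}$. Call $I$ *heavy* if $P(I)\ge1/n$. There are at most $nS$ heavy intervals, and each satisfies $\sqrt{nP(I)+1}/n\le\sqrt2\,\phi_n(P(I))$.

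Their complement consists of at most $nS+1$ intervals $G$, of total probability at most $S$. Each satisfies $\sqrt{nP(G)+1}/n\le P(G)+1/n$. In (A.7), let $g$ be the best quadratic approximation on each heavy interval and zero elsewhere. The right side is then at most $3\sum_{I\in\mathcal I}e_2(f,I)+CS$. ∎

### Proof of Theorem 4.2

(i) Put $R=\mathbb E\|\hat f_q-f\|$, $p_j=P(I_j)$ and $b_j=\int_{I_j}|Tf-f|$. By Jensen's inequality, $\sum_jb_j\le R$. Proposition 2.1 then gives $\sum_je_1(f,I_j)\le CR$. It remains to show that $\sum_j\phi_n(p_j)\le CR$.

Let $r_j=\min(p_j,p_{j+m+1})$, and suppose $r_j>0$. Each observation can be generated as follows. With probability $2r_j$, draw one point from $P(\cdot\mid I_j)$ and one from $P(\cdot\mid I_{j+m+1})$, and choose between them with a fair coin. Otherwise, draw from the remaining part of $P$. Let $M\sim\mathrm{Bin}(n,2r_j)$ be the number of coins used.

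Fix $x\in I_j$ and condition on everything except the coins. By (A.2), $\hat f_q(x)-f(x)$ is a constant plus a sum of $M$ independent signs, with coefficients at least $c/(n|I_j|)$. Symmetry and Khinchine's inequality give

$$\mathbb E|\hat f_q(x)-f(x)|\ge\frac{c\,\mathbb E\sqrt M}{n|I_j|}\ge\frac{c\,\phi_n(r_j)}{|I_j|}.$$

The second step uses Hölder's inequality in the form $\mathbb E\sqrt M\ge(\mathbb EM)^{3/2}(\mathbb EM^2)^{-1/2}$. Integrating and summing, $\sum_j\phi_n(r_j)\le CR$.

By (A.2), $cp_i\le\int_{I_{i+1}}Tf\le p_{i+1}+b_{i+1}$. Iterating $m+1$ times yields

$$p_j\le C\Big(r_j+\sum_{i=j+1}^{j+m+1}b_i\Big).$$

As $\phi_n$ is increasing and subadditive with $\phi_n(p)\le p$, we conclude that $\sum_j\phi_n(p_j)\le CR$.

(ii) Given a cover, let $h(x)=L\operatorname{dist}(x,I^c)$ on each heavy interval $I$, and $h=0$ elsewhere. In (2.1), each of the other intervals costs $2P(I)=2\phi_n(P(I))$.

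Fix a heavy $I$, and write $w=\rho h$ and $Tg(x)=K_{h(x)}*g(x)$. The windows of points of $I$ lie in $I$. The inequality $|x-y|\le w(x)$ forces $w(y)/2\le w(x)\le w(y)/(1-L\rho)$. Hence $\int_IK_{h(x)}(x-y)\,dx\le C$, so $T$ is bounded on $L_1(I)$. Since $T$ preserves affine functions, $\int_I|Tf-f|\le Ce_1(f,I)$.

The best affine approximation to $f$ on $I$ has $L_1$ norm at most $2P(I)$, so it is bounded by $b=8P(I)/|I|$. On $I$, write $f=f_1+f_2$ with $f_1=\min(f,b)$. Then $\int_If_2\le e_1(f,I)$.

Label each observation in $I$ independently as type $i$ with probability $f_i(X_k)/f(X_k)$. This splits $\hat f_h(x)$ into two parts. The first has variance at most $K(0)b/(nh(x))$. The second is nonnegative with mean $Tf_2(x)$. Since $\int_Ih^{-1/2}\le C\sqrt{|I|}$,

$$\int_I\mathbb E|\hat f_h-Tf|\le\int_I\Big(\sqrt{\frac{K(0)b}{nh}}+2Tf_2\Big)\le C\Big(\sqrt{\frac{P(I)}n}+e_1(f,I)\Big).$$

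Sum over $I$ and apply (2.1). ∎

### Proof of Theorem 4.4

Let $D_k=[2^k,2^{k+1})$ and $b_k=\int_{D_k}(f+x^2|f''|)$. By Hölder's inequality,

$$\sum_kb_k^{3/5}\le\Big(\sum_k(1+|k|)b_k\Big)^{3/5}\Big(\sum_k(1+|k|)^{-3/2}\Big)^{2/5}<\infty.$$

Hölder's inequality also gives $\int_{D_k}f^{2/5}|f''|^{1/5}\le b_k^{3/5}$, so the integral in (4.1) is finite.

*The pilot.* Cut $D_k$ into $m$ equal intervals. By Taylor's formula, their contribution to $\Phi_{n,1}$ is at most $b_k/m^2+\min(b_k,\sqrt{mb_k/n})$. For $m=\max(1,\lceil(nb_k)^{1/5}\rceil)$, this is at most $3b_k^{3/5}n^{-2/5}$.

For fixed $k$, the error of quadratic approximation is $o(m^{-2})$, because $f''$ is continuous. Taking $m=\lceil\varepsilon n^{1/5}\rceil$ and letting $\varepsilon\to0$ shows that the best contribution of $D_k$ to $\Phi_{n,2}$ is $o(n^{-2/5})$. Dominated convergence in $k$ gives $\Phi_{n,2}(f)=o(n^{-2/5})$, and Theorem 4.1 applies.

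*The ratio.* The density cannot be affine on a component of $\{f>0\}$. On an unbounded component it would not be integrable, and at a finite right endpoint both $f$ and $f'$ vanish. So there is a nondegenerate compact interval $J$ on which $f\ge c$ and $|f''|\ge c$. If $|I\cap J|=s$, then

$$e_1(f,I)+\phi_n(P(I))\ge c\big(s^3+\phi_n(s)\big)\ge c\,s\,n^{-2/5}.$$

Thus $R_n(L,f)\ge c\,\Phi_{n,1}(f)\ge cn^{-2/5}$. Now (3.2) gives $\mathbb E\|\hat f_H-f\|\le(1+o(1))R_n(L,f)$.

*The constant.* Fix $D=[2^{-r},2^r)$ and a Lipschitz function $t$ on $D$, bounded away from zero. On $D$, use

$$h(x)=\min\big(n^{-1/5}t(x),\,L\operatorname{dist}(x,D^c)\big),$$

which is $L$-Lipschitz for large $n$. Outside $D$, use the construction of Theorem 4.2(ii) with the cover above. That part costs at most $Cn^{-2/5}\sum_{|k|\ge r}b_k^{3/5}$.

In the interior of $D$, Taylor's formula and the central limit theorem, with bounded second moments, give

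$$n^{2/5}\,\mathbb E|\hat f_h(x)-f(x)|\to\mathbb E\Big|\tfrac12t(x)^2f''(x)\int u^2K(u)\,du+\Big(\frac{f(x)}{t(x)}\int K^2\Big)^{1/2}\xi\Big|.$$

The left side is dominated by $C(1+\operatorname{dist}(x,D^c)^{-1/2})$, so the integrals over $D$ converge too.

The pointwise infimum of the limit over $t(x)>0$ is $c_Kf^{2/5}|f''|^{1/5}$. Its integral is approached by measurable functions $t$ with values in $[1/M,M]$ as $M\to\infty$. By bounded convergence it is also approached by Lipschitz ones. Letting $r\to\infty$ proves (4.1). ∎

### Proof of Theorem 5.1

We use Assouad's lemma in the following form (Tsybakov, 2009, Section 2.7.2). Suppose that densities $f_\sigma$, $\sigma\in\{-1,1\}^M$, satisfy $\int(\sqrt{f_\sigma}-\sqrt{f_{\sigma'}})^2\le b/n\le1$ whenever $\sigma$ and $\sigma'$ differ in one coordinate. Then every estimator of $\sigma$ makes at least $c(b)M$ errors, on average over the sample and a uniform $\sigma$.

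Fix a smooth nonzero function $\zeta$ supported in $(0,1)$, with $|\zeta|\le1$ and $\int\zeta=0$. The densities below are moved into $\mathbb R^+$ by a translation.

*Step 1: constants.* Put $\bar K(z)=\int_z^\infty K$. Fix $L_0\in(1/\rho,L)$, and let $p_0=\bar K(1/L_0)/2>0$.

The ratio $zK(z)/\bar K(z)$ is unbounded on $(1/L_0,\rho)$. Otherwise integration would give $\bar K(z)\ge cz^{-C}$ there. This contradicts $\bar K(\rho)=0$ if $\rho<\infty$, and the existence of all moments if $\rho=\infty$. So we can choose $\lambda\in(1/L_0,\rho)$ with

$$\lambda K(\lambda)>4U,\qquad\text{where }U=2\bar K(\lambda)/p_0.$$

Choose $\lambda'>\lambda$ with $\lambda'\ne\rho$ and $\lambda'K(\lambda')<U$. Let $E=[\lambda L_0,\lambda'L_0]\subset(1,\infty)$, and put

$$s(x,t)=K_t*1_E(x)=\bar K\Big(\frac{\lambda L_0-x}t\Big)-\bar K\Big(\frac{\lambda'L_0-x}t\Big).$$

On a small closed square $\mathcal N$ centred at $(0,L_0)$, the function $s$ is $C^1$ and

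$$t\,\partial_ts\ge3U,\qquad c\le s\le2\bar K(\lambda),\qquad\bar K\big((1-|x|)/t\big)\ge p_0.\tag{A.8}$$

*Step 2: densities that are easy for the oracle.* Let $\Theta$ be the set of functions $h(x)=L_0(1-|x|)+\theta(x)$ on $(-1,1)$, where $\theta$ is $(L-L_0)$-Lipschitz and vanishes outside $[-x_0,x_0]$. Take $x_0<1/4$ so small that $(x,h(x))$ is interior to $\mathcal N$ for all $|x|\le x_0$ and $h\in\Theta$. The set $\Theta$ is compact in the uniform norm.

For $|x|<1$, define $s_h(x)=s(x,h(x))$ and $S_hv(x)=K_{h(x)}*v(x)$. Set both to zero elsewhere. On the space of continuous functions vanishing outside $(-1,1)$, the operator $S_h$ is positive. Its norm is at most $1-p_0$, because each kernel puts mass at least $p_0$ outside $(-1,1)$.

The function $s_h$ belongs to that space and satisfies $s_h\le2\bar K(\lambda)$. For $|x|>x_0$, this follows from $\lambda L_0-x\ge\lambda L_0(1-|x|)$. Define

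$$u_h=\sum_{j\ge0}S_h^js_h,\qquad g_h=u_h+1_E,\qquad f_h=g_h/\|g_h\|.$$

Then $0\le u_h\le U$, and $K_{h(x)}*f_h(x)=f_h(x)$ on $(-1,1)$. Unimodality gives

$$\|K_t-K_{t'}\|\le2(1-t/t')\qquad\text{for }t<t',\tag{A.9}$$

so $h\mapsto f_h$ is continuous from $\Theta$ to $L_1$.

Extend $h$ outside $(-1,1)$ by $\operatorname{dist}(x,E^c)/z$, where $z\ge1/L$. The extension is $L$-Lipschitz. The bias is zero on $(-1,1)$ and at most $C\bar K(z)$ on $E$, and the variance is at most $C/(nh(x))$. By (2.1), uniformly on $\Theta$,

$$R_n(L,f_h)\le C\big(\bar K(z)+\sqrt{z/n}\big).\tag{A.10}$$

If $\rho<\infty$, the choice $z=\rho$ gives $O(n^{-1/2})$. Otherwise, taking for $z$ a small power of $n$ gives $O(n^{-1/2+\epsilon})$ for every $\epsilon>0$.

*Step 3: these densities are hard to estimate.* We claim that, for every nonempty open $O\subset\Theta$ and all large $n$,

$$\inf_{\check f_n}\sup_{h\in O}\mathbb E_{f_h}\min\big(1,\|\check f_n-f_h\|\big)\ge c(O)\,n^{-1/3}.\tag{A.11}$$

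Choose $h_1\in O$ whose perturbation $\theta$ has Lipschitz constant strictly below $L-L_0$. Write $u_1,g_1$ for the corresponding functions, and put $G(x,t)=K_t*g_1(x)$. We have

$$K_t*u_1(x)=\frac1t\int_{(0,\infty)}\Big(\int_{x-tz}^{x+tz}u_1\Big)(-dK)(z),$$

and $u_1$ is continuous and bounded. Hence $G$ is $C^1$ on $\mathcal N$. By (A.8) and (A.9), $t\,\partial_tG\ge3U-2U=U$ there.

Let $M=\lceil n^{1/3}\rceil$ and $\varepsilon=x_0/M$. For $\sigma\in\{-1,1\}^M$, set

$$\psi_\sigma(x)=\eta\varepsilon\sum_{i=0}^{M-1}\sigma_i\,\zeta(x/\varepsilon-i).$$

Since $G(x,h_1(x))=u_1(x)$, for large $n$ the implicit function theorem gives a Lipschitz function $h=h_\sigma$ with

$$G(x,h(x))=u_1(x)+\psi_\sigma(x).$$

It equals $h_1$ outside $[0,x_0]$, and $|h-h_1|\le C\varepsilon$. Almost everywhere on $[0,x_0]$, we have $h'=(u_1'+\psi_\sigma'-\partial_xG)/\partial_tG$. Thus $|h'-h_1'|\le C\eta+o(1)$, uniformly in $x$ and $\sigma$. For a small fixed $\eta$ and large $n$, every $h_\sigma$ belongs to $O$.

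The equation for $h$ reads $s_h+S_hu_1=u_1+\psi_\sigma$. Subtracting it from $s_h+S_hu_h=u_h$ gives

$$g_h=g_1+\psi_\sigma+v,\qquad v=\sum_{j\ge1}S_h^j\psi_\sigma.$$

We need two bounds on $v$. First, $|\psi_\sigma|\le C\varepsilon s_h$ by (A.8), so $|v|\le C\varepsilon u_h$.

Second, the primitive of $\psi_\sigma$ is $O(\varepsilon^2)$ and is supported in $[0,x_0]$. Since $K_t(y)\le\min(K(0)/t,1/|y|)$, the unimodal function $K_{h(x)}(x-\cdot)$ has variation at most $C$ on $[0,x_0]$, for every $|x|<1$. Integration by parts gives $|S_h\psi_\sigma|\le C\varepsilon^2$, and hence $|v|\le C\varepsilon^2$.

Together, these bounds give

$$\int\big(\sqrt{g_h}-\sqrt{g_1+\psi_\sigma}\big)^2\le\int_{\{u_h>0\}}v^2/u_h\le C\varepsilon^3.$$

Since $g_1\ge c$ on $[0,x_0]$, changing one sign changes $\sqrt{g_1+\psi_\sigma}$ by at most $C\varepsilon^3$ in squared $L_2$ norm. After normalisation, neighbouring densities $f_{h_\sigma}$ are therefore at squared Hellinger distance at most $C/n$.

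Moreover, $f_{h_\sigma}$ is within $C\varepsilon^2$ of $(g_1+\psi_\sigma)/\|g_1\|$ in $L_1$. Let $\hat\sigma$ index the function of the latter form that is closest to $\check f_n$. Then

$$\|\check f_n-f_{h_\sigma}\|\ge c\varepsilon^2\,\#\{i:\hat\sigma_i\ne\sigma_i\}-C\varepsilon^2.$$

The right side is below one for large $n$, and Assouad's lemma proves (A.11).

*Step 4: conclusion.* Part (i) follows from (A.10) and (A.11) with $O=\Theta$. For (ii), consider, for $r\in\mathbb N$, the set

$$\Big\{h\in\Theta:\ \mathbb E_{f_h}\min\big(1,\|\check f_n-f_h\|\big)\le\frac r{n^{1/3}\log n}\ \text{ for all }n\ge2\Big\}.$$

It is closed, and it has empty interior by (A.11). By Baire's theorem, some $h$ lies in none of these sets. In view of (A.10), the density $f_h$ has the required property. ∎

### Proof of Theorem 5.2

By rescaling we may take $\rho=1$. Let $Z$ have density $K$. Fix an integer $m$, and put $\psi(x)=\zeta(mx)$.

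The functions $\mathbb E[Z\theta'(\cdot-Z)]$, $\theta\in C_c^\infty$, are dense in $L_2$. Indeed, the Fourier multiplier of this operator is a nonzero entire function, so it vanishes only on a null set. Choose $\theta\in C_c^\infty$ such that

$$r=K*\psi-\psi-\mathbb E[Z\theta'(\cdot-Z)]\quad\text{satisfies}\quad\|r\|_2\le1/m.$$

For small $a>0$, let $W=\lceil na^2/m\rceil$. With $i$ ranging over $0,\dots,mW-1$, define

$$f_\sigma(x)=\frac{1_{[0,W]}(x)}W\Big(1+a\sum_i\sigma_i\psi(x-i/m)\Big),\qquad h_\sigma(x)=1+a\sum_i\sigma_i\theta(x-i/m).$$

For $a\le1/2$, neighbouring densities are at squared Hellinger distance at most $2a^2/(mW)\le2/n$. Each change of sign contributes $2a\|\zeta\|/(mW)$ to the $L_1$ distance. By Assouad's lemma, the risk of any estimator, averaged over $\sigma$, is at least $c_0a$, where $c_0$ depends only on $\zeta$.

The function $h_\sigma-1$ and its first two derivatives are $O_m(a)$, uniformly in $n$ and $\sigma$. For small $a$, therefore, $1/2\le h_\sigma\le2$ and $|h_\sigma'|\le\min(L,1/2)$.

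The mean of $\hat f^\circ_{h_\sigma}$ is the density of $X+Zh_\sigma(X)$. At $x$ it equals $\mathbb E[f_\sigma(y)/(1+Zh'_\sigma(y))]$, where $y$ solves $y+Zh_\sigma(y)=x$. Since $y=x-Z+O_m(a)$, for $2\le x\le W-2$ we obtain

$$W\big(\mathbb E\hat f^\circ_{h_\sigma}(x)-f_\sigma(x)\big)=a\sum_i\sigma_ir(x-i/m)+O_m(a^2).$$

By the Cauchy–Schwarz inequality and the independence of the signs, the first term contributes at most $a\sqrt m\,\|r\|_2\le a/\sqrt m$ to the integrated bias, on average over $\sigma$. The region outside $[2,W-2]$ contributes $O(1/W)$.

The variance is at most $C/(nW)$ on $[-2,W+2]$ and is zero elsewhere. The integrated standard deviation is thus at most $C\sqrt{W/n}$, which tends to $Ca/\sqrt m$.

As $n\to\infty$, the risk of $\hat f^\circ_{h_\sigma}$ averaged over $\sigma$ is therefore at most $Ca/\sqrt m+O_m(a^2)+o(1)$, where $C$ depends only on $K$. Fix $a$ so small that the second term is at most $a/\sqrt m$. For all large $n$ and every estimator, some $\sigma$ then has a risk ratio of at least $c\sqrt m$. Since $m$ is arbitrary, the theorem follows. ∎
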